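# Generic Rectifiability of Free Boundaries in Obstacle Problems with Measurable or VMO Ingredients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free boundary in the divergence form obstacle problem can have infinite area even when the ingredients are continuous. We show that this is exceptional. For VMO ingredients, the time at which an expanding family of free boundaries reaches a point belongs locally to $W^{1,p}$ for every $p<\infty$, and almost every free boundary in the family is rectifiable with locally finite area. For ingredients which are only bounded and measurable, the arrival time is still differentiable almost everywhere, blowups are unique almost everywhere, and almost every mean value set has rectifiable elliptic measure. Two examples show that neither "almost every" nor, for finite area, the VMO hypothesis can be removed.

## 1. Introduction

Let $D\subset\mathbb R^n$, $n\ge2$, be open and connected. By a *solution* we mean a nonnegative $w\in W^{1,2}_{loc}(D)$ which satisfies
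$$Lw:=\operatorname{div}(A\nabla w)=f\chi_{\{w>0\}}\tag{1.1}$$
weakly. The ingredients $A$ and $f$ are measurable, and for some $0<\lambda\le\Lambda$,
$$A=A^T,\qquad \lambda I\le A\le\Lambda I,\qquad \lambda\le f\le\Lambda .\tag{1.2}$$
Our subject is the free boundary $FB(w)=D\cap\partial\{w>0\}$.

For constant ingredients, Caffarelli showed that $FB(w)$ has locally finite area and is $C^{1,\alpha}$ near its regular points. (See [C], and see [FGS] and [AF] for Lipschitz and Hölder coefficients.) Blank [B] showed that $C^1$ regularity is lost below Dini continuity. For ingredients of vanishing mean oscillation (VMO), Blank and Hao [BH2] proved that the regular part is Reifenberg vanishing and that its blowups are half-space solutions. This gives neither tangent planes nor finite area, and the blowups need not be unique.

Under (1.2) alone one has the growth estimates of [BH1], which make $FB(w)$ porous. This case matters because the mean value theorem for $L$, stated by Caffarelli and proved in [BH1], averages over noncontact sets of (1.1). Little is known about the boundaries of those sets. (See [AB1] and [AB2].)

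We obtain regularity by looking at a typical member of a family of solutions.

**1.1 Definition (Expanding Families).** Solutions $(w_t)_{t\in\mathbb R}$ form an *expanding family* if $t\mapsto w_t(x)$ is convex for each $x$, and $w_t\equiv0$ for all sufficiently negative $t$ but not for all $t$. Such a family is nondecreasing. We write
$$\Omega_t=\{w_t>0\},\quad \Gamma_t=FB(w_t),\quad T(x)=\sup\{t:w_t(x)=0\},\quad v_t=\partial_t^-w_t ,$$
and call $T$ the *arrival time*.

In a bounded domain, the solutions with boundary values $t_+\psi$ or $(\psi+t)_+$ form such a family, for any bounded nontrivial datum $\psi\ge0$. Thus every nonzero solution locally belongs to one. Another example, in $D=\mathbb R^n\setminus\{x_0\}$, consists of the compactly supported solutions of $Lw_t=f\chi_{\{w_t>0\}}-t_+\delta_{x_0}$. This is Hele-Shaw flow with pressure $v_t$. We call $D_t=\Omega_t\cup\{x_0\}$ the *mean value sets*; for $f\equiv1$ they are the sets of [BH1]. In each example convexity follows from the comparison principle, because a convex combination $w$ of solutions satisfies $w\ge0$ and $Lw\le f$.

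Our main results are the next two theorems.

**1.2 Theorem (Measurable Ingredients).** *Assume (1.2), and let $(w_t)$ be an expanding family.*

1. *$T$ is locally Hölder continuous, and $\Gamma_t=\{T=t\}$.*
2. *Let $\mathcal R$ be the set of Lebesgue points of $A$ and $f$ at which $T$ is differentiable and $\nabla T\ne0$. Then $|D\setminus\mathcal R|=0$.*
3. *At each $x\in\mathcal R$ the blowup is unique:*
$$w_{T(x)+s}(x+y)=\frac{f(x)\,\big(s-\nabla T(x)\cdot y\big)_+^2}{2A(x)\nabla T(x)\cdot\nabla T(x)}+o(|y|^2+s^2).\tag{1.3}$$
4. *The sets $\Gamma_t\cap\mathcal R$ are countably $(n-1)$-rectifiable, and for almost every $t$,*
$$Lv_t=\frac{f}{|\nabla T|}\,\mathcal H^{n-1}\llcorner(\Gamma_t\cap\mathcal R).\tag{1.4}$$

**1.3 Theorem (VMO Ingredients).** *Assume in addition that $A$ and $f$ belong to VMO. Then $T\in W^{1,p}_{loc}(D)$ for every $p<\infty$. For almost every $t$, the entire free boundary $\Gamma_t$ is rectifiable, has locally finite $\mathcal H^{n-1}$ measure, and satisfies $\mathcal H^{n-1}(\Gamma_t\setminus\mathcal R)=0$.*

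**1.4 Corollary (Surface Mean Value Theorem).** *Assume (1.2) in $\mathbb R^n$. For almost every $t>0$, the elliptic measure of $D_t$ with pole $x_0$ is the measure (1.4). Hence*
$$h(x_0)=\int_{\partial D_t\cap\mathcal R}h\,\frac{f}{|\nabla T|}\,d\mathcal H^{n-1}$$
*whenever $Lh=0$ near $\overline{D_t}$. For VMO ingredients, almost every $D_t$ has finite perimeter, and its elliptic and surface measures are mutually absolutely continuous.*

By contrast, the elliptic measure of a fixed smooth domain can be singular even for continuous $A$ [CFK].

**1.5 Theorem (Sharpness).** *Let $n=2$ and $L=\Delta$.*

1. *There are a continuous $f>0$ and a solution whose free boundary is nonempty and has infinite length in every disc centered on it.*
2. *There is a measurable $f$ with $e^{-7}\le f\le e^7$ such that $D_t$ has infinite perimeter for every $t$ in an interval.*

Earlier generic results [Mo], [FRS], [K] concern the Laplacian with smooth data, where the task is to remove singular points. Here the regular points are themselves the difficulty.

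We use no monotonicity formula for $L$. Our starting point is that if $Lh=0$, then $\frac12h_+^2$ solves (1.1) exactly, with $A\nabla h\cdot\nabla h$ in place of $f$. We prove an improvement of flatness relative to these profiles, with an error that is linear in a weak norm of $f-A\nabla h\cdot\nabla h$. At most points of space these errors are square summable over scales, with no regularity assumption on $A$ or $f$. Reifenberg theorems then bound the area of each free boundary within that set, and integration in $t$ bounds $\nabla T$.

The use of $L$-harmonic functions in place of affine ones comes from homogenization. (See [AL], and see Aleksanyan and Kuusi [AK] for large-scale regularity in the obstacle problem.) The estimates of Section 3 and Lemma 6.1 are rough versions of Hadamard's variational formula; compare [HN]. The final level set iteration is of the type used in [CP].

## 2. Preliminaries and Basic Results

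We use the following notation.

| Symbol | Meaning |
|---|---|
| $B_r(x)$, $B_r$ | the open ball of radius $r$ about $x$, about $0$ |
| $\Vert q\Vert_S$ | the square root of the average of $\vert q\vert^2$ over $S$ |
| $\operatorname{Lip}T(x)$ | $\limsup_{r\to0}r^{-1}\operatorname{osc}_{B_r(x)}T$ |
| $\omega_k$ | the volume of the unit ball of $\mathbb R^k$ |

Constants $c,C$ are *universal*, meaning that they depend only on $n,\lambda,\Lambda$. A solution is *classical* if $(A,f)=(I,1)$. Expanding families are preserved by quadratic rescaling and by increasing affine changes of $t$. A linear change of variables, together with multiplication of $w$ by a constant, turns any constant pair satisfying (1.2) into $(I,1)$. We call this *normalizing*. It distorts balls and the constants in (1.2) by universal factors.

Solutions are locally Hölder continuous. If $B_{2r}(x)\subset D$, then
$$\sup_{B_r(x)}w\le C\Big(\inf_{B_r(x)}w+r^2\Big),\tag{2.1}$$
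$$\int_{B_r(x)}w\ge cr^{n+2}\quad\text{if }x\in\overline{\{w>0\}}.\tag{2.2}$$
The first estimate is Harnack's inequality. The second is the nondegeneracy theorem of [BH1] combined with the local maximum principle. (If $w>0$ on all of $B_{r/2}(x)$, it follows directly from $Lw\ge\lambda$.)

We also use the following compactness; see [BH2, Section 3]. Suppose $(A_j,f_j)\to(I,1)$ in $L^1_{loc}$ and the corresponding solutions $w_j$ are bounded in $L^2_{loc}$. Then a subsequence converges, locally uniformly and weakly in $W^{1,2}_{loc}$, to a classical solution $w$. By (2.2), interior limits of points of $FB(w_j)$ lie in $FB(w)$.

**2.1 Theorem (Caffarelli [C]).** *Let $w$ be a classical solution in $B_4$. Then $w$ satisfies interior $C^{1,1}$ estimates, and for $\rho<1$ the set $FB(w)\cap\overline{B_2}$ is covered by $C\rho^{1-n}$ balls of radius $\rho$. Each point $z$ of this set is of one of two types.*

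- *Singular: $w(z+y)=p(y)+o(|y|^2)$, where $p\ge0$ is a quadratic form with $\Delta p=1$. The modulus in the error depends only on $n$.*
- *Regular: $w(z+y)=\frac12(y\cdot\nu)_+^2+o(|y|^2)$, where $|\nu|=1$. This case is stable under small perturbations of $(w,z)$, with a locally uniform modulus.*

For a measure $\mu$, let
$$\beta(y,s)^2=\inf_\Pi s^{-n-1}\int_{B_s(y)}\operatorname{dist}(\cdot,\Pi)^2\,d\mu ,$$
where the infimum is over affine hyperplanes.

**2.2 Theorem (Reifenberg Theorems).** *Suppose that for every $B_\sigma(y_0)\subset B_2$,*
$$\int_{B_\sigma(y_0)}\int_0^\sigma\beta(y,s)^2\,\frac{ds}s\,d\mu(y)\le J\sigma^{n-1}.$$

1. *(Miśkiewicz [Mi, Theorem 1.1].) If $\mu=\sum s_i^{n-1}\delta_{y_i}$ with disjoint balls $B_{s_i}(y_i)\subset B_2$, then $\mu(B_1)\le C(n)\max(1,J^{1/2})$.*
2. *(Naber and Valtorta [NV, Theorem 3.3].) If $\mu=\mathcal H^{n-1}\llcorner Y$ for a Borel set $Y\ni0$, and $J\le J(n,\epsilon)$, then $\mu(B_1)\le(1+\epsilon)\omega_{n-1}$.*

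From now on $(w_t)$ is an expanding family.

**2.3 Lemma (Continuity of the Arrival Time).** *$T$ is locally bounded, and if $B_{4r}(x)\subset D$, then*
$$\operatorname{osc}_{B_r(x)}T\le(1-c)\operatorname{osc}_{B_{2r}(x)}T .$$
*Moreover $T$ has no local minimum, $\Omega_t=\{T<t\}$, and $\Gamma_t=\{T=t\}$.*

**Proof.** By convexity, $w_t(y)\to\infty$ as $t\to\infty$ for some $y$. Applying (2.1) along chains of balls shows that $T$ is locally bounded. Clearly $\Omega_t=\{T<t\}$.

Let $a<b$ be the infimum and supremum of $T$ on $B_r(x)$, and let $a'$ be its infimum on $B_{2r}(x)$. Then $w_{a'}=0$ on $B_{2r}(x)$. For $a<t<t'<b$, convexity, (2.1) and (2.2) give
$$cr^2\le\sup_{B_{2r}(x)}w_t\le\frac{t-a'}{t'-a'}\sup_{B_{2r}(x)}w_{t'}\le C\,\frac{t-a'}{t'-a'}\,r^2 .$$
Hence $a-a'\ge c(b-a')$, which proves the oscillation estimate.

If $T$ had a local minimum $t$ at $x$, then $w_{t+s}\le sw_{t+1}$ near $x$ for $0<s<1$. Since $w_{t+s}(x)>0$, this contradicts (2.2) as $s\to0$. The identity $\Gamma_t=\{T=t\}$ follows. ∎

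The quotients $(w_t-w_{t-s})/s$ are nonnegative, locally bounded subsolutions which vanish off $\Omega_t$. By Caccioppoli's inequality they converge to $v_t$ weakly in $W^{1,2}_{loc}$. Thus $v_t$ is a subsolution, is $L$-harmonic in $\Omega_t$, and vanishes on $\Gamma_t$ in the Sobolev sense. It is nondecreasing in $t$.

**2.4 Lemma (Flat Limits).** *Let $(w^j_t)$ be expanding families on domains exhausting $\mathbb R^n$. Suppose that $(A_j,f_j)\to(I,1)$ in $L^1_{loc}$ and $T_j\to-x_n$ locally uniformly. Then, locally uniformly in $(x,t)$,*
$$w^j_t\to\tfrac12(x_n+t)_+^2\qquad\text{and}\qquad v^j_t\to(x_n+t)_+ .$$

**Proof.** Let $t_j\to t$. By (2.1) the functions $w^j_{t_j}$ are locally bounded. Any limit $w$ satisfies $\Delta w=\chi_{\{x_n>-t\}}$ and vanishes on $\{x_n<-t\}$. So $w-\frac12(x_n+t)_+^2$ is harmonic and vanishes on an open set, and hence it is zero. The second statement follows because $v^j_t$ lies between backward and forward difference quotients. ∎

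## 3. A Lower Bound for the Slope

**3.1 Lemma (Nondegeneracy of the Arrival Time).** *If $B_{10r}(x_0)\subset D$, then*
$$\big|\{x\in B_{2r}(x_0):\operatorname{Lip}T(x)>c\,r^{-1}\operatorname{osc}_{B_r(x_0)}T\}\big|\ge cr^n .$$

**Proof.** We may take $x_0=0$, $r=1$, $\inf_{B_1}T=0$ and $\sup_{B_1}T=1$. By (2.1), $w_1\le C$ in $B_5$. Convexity gives a universal $M$ with
$$0\le w_{t+s}-w_t\le Ms\quad\text{in }B_5,\qquad\text{for }s>0,\ t+s\le\tfrac34 .$$
By (2.2), the set $U=\Omega_{1/2}\cap B_2$ has $|U|\ge c$.

Fix a small $s>0$. For integers $j$ let $t_j=js$ and $E_j=\{t_j\le T<t_{j+1}\}$. We claim that
$$\sum_{j:\ t_{j+1}\le3/4}\ \int_{E_j\cap B_3}w_{t_{j+1}}\le Cs^2 .\tag{3.1}$$

Let $P_j\in W^{1,2}_0(B_4)$ be the $L$-capacitary potential of $K_j=\{T\ge t_j\}\cap\overline{B_3}$; see [LSW]. The measure $\mu_j=-LP_j$ is supported in $K_j$ and has mass $m_j\le C$. Put
$$\phi=P_j-P_{j+1}\ge0,\qquad \psi=1-\frac{w_{t_{j+1}}-w_{t_j}}{Ms}.$$
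Then $0\le\psi\le1$, $\psi=1$ on $K_{j+1}$, and $-L\psi=f\chi_{E_j}/(Ms)\ge0$. Hence $\psi\ge P_{j+1}$. Almost everywhere on $E_j\cap B_3\subset K_j$ we therefore have $\phi\ge1-\psi=w_{t_{j+1}}/(Ms)$, and so
$$\frac1{(Ms)^2}\int_{E_j\cap B_3}f\,w_{t_{j+1}}\le\int_{B_4}A\nabla\psi\cdot\nabla\phi .$$

Take $\zeta\in C_c^\infty(B_4)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\overline{B_3}$. Then
$$\int A\nabla(\zeta\psi)\cdot\nabla\phi=\int\psi\,d\mu_j-\int\psi\,d\mu_{j+1}\le m_j-m_{j+1}.$$
Test the equation $L\phi=0$ in $B_4\setminus\overline{B_3}$ with $(1-\zeta)\psi\min(\phi/\epsilon,1)$ and let $\epsilon\to0$. This gives $\int A\nabla((1-\zeta)\psi)\cdot\nabla\phi\le0$. Summing over $j$ proves (3.1).

Now let $\ell=s/\gamma$, with $\gamma>0$ fixed, and let
$$U_s=\{x\in U:\operatorname{osc}_{B_\ell(x)}T<s\}.$$
For $x\in U_s$, the ball $B_\ell(x)$ lies in $E_j\cup E_{j+1}$ for some $j$ with $t_{j+2}\le3/4$. If $E_j$ meets $B_{\ell/2}(x)$, apply (2.2) to $w_{t_{j+1}}$, which vanishes on $E_{j+1}$. Otherwise $B_{\ell/2}(x)\subset E_{j+1}$, and we apply it to $w_{t_{j+2}}$. In both cases the integral over $B_\ell(x)$ of $\sum_j\chi_{E_j}w_{t_{j+1}}$, summed as in (3.1), is at least $c\ell^{n+2}$.

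Integrating over $x\in U_s$ gives $\ell^2|U_s|\le Cs^2$, that is, $|U_s|\le C\gamma^2$. By Fatou's lemma, $|U\cap\{\operatorname{Lip}T<\gamma\}|\le C\gamma^2$. A small universal $\gamma$ finishes the proof. ∎

## 4. Flatness in Harmonic Coordinates

For a ball $B$ of radius $r$ and $q\in L^1(B)$, define the *weak oscillation*
$$[q]_B=\inf_{b\in\mathbb R}\ \sup\Big\{\frac1{|B|}\int_B(q-b)\varphi\ :\ \varphi\in C_c^\infty(B),\ r\|\nabla\varphi\|_B\le1\Big\}.$$
For matrices we sum over the entries. If $Lh=0$ we write $f_h=A\nabla h\cdot\nabla h$, so that $L(\frac12h_+^2)=f_h\chi_{\{h>0\}}$.

In the next lemma it is essential that $\|A-I\|$ does not appear in the conclusion.

**4.1 Lemma (Improvement of Flatness).** *There are universal $\theta\in(0,\frac12)$ and $\epsilon_0>0$ with the following property. Let $w$ be a solution in $B_1$, and let $H:B_1\to\mathbb R^n$ satisfy $LH=0$ and $H(0)=0$. Let $h=\xi\cdot H+a$ with $\frac12\le|\xi|\le2$, and put*
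$$E=\|w-\tfrac12h_+^2\|_{B_1},\qquad\alpha=[f-f_h]_{B_1}.$$
*If $E+|a|+\|A-I\|_{B_1}+\|DH-I\|_{B_1}\le\epsilon_0$, then some $h'=\xi'\cdot H+a'$ satisfies*
$$\theta^{-2}\|w-\tfrac12(h')_+^2\|_{B_\theta}\le\tfrac12E+C\alpha,\qquad|\xi'-\xi|+|a'-a|\le C(E+\alpha).$$

**Proof.** If $\alpha\ge\epsilon_0E$, we may take $h'=h$, with $C$ chosen after $\theta$ and $\epsilon_0$. It therefore suffices to consider a sequence of data with $\epsilon_0\to0$ and $\alpha/E\to0$, and to prove the conclusion along a subsequence. We omit the index.

We may assume $\xi\to\xi_*$. By the De Giorgi–Nash estimates, $H\to x$ and $w\to\frac12(\xi_*\cdot x)_+^2$ locally uniformly.

Let $W=w-\frac12h_+^2$, so that $LW=f\chi_{\{w>0\}}-f_h\chi_{\{h>0\}}$. Where $W>0$ we have $w>0$, and where $W<0$ we have $h>0$. Hence
$$W\,LW\ge W(f-f_h)\quad\text{a.e.}$$
Let $b$ attain the infimum defining $\alpha$. Testing with $\zeta^2W$, for a cutoff $\zeta$, gives
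$$\|\nabla W\|_{B_{3/4}}\le C(E+\alpha+|b|).$$

Next fix a bump function $\varphi$ of integral one, supported in $B_{1/2}\cap\{\xi_*\cdot x>1/10\}$. On its support we eventually have $LW=f-f_h$, so
$$\int(f-f_h)\varphi=\int W\Delta\varphi-\int(A-I)\nabla W\cdot\nabla\varphi .$$
Therefore $|b|\le C(E+\alpha+\epsilon_0\|\nabla W\|_{B_{3/4}})$. Together, the two estimates give $|b|+\|\nabla W\|_{B_{3/4}}\le CE$.

Along a subsequence, $W/E\to z$ weakly in $W^{1,2}(B_{3/4})$ and strongly in $L^2$. In $\{\xi_*\cdot x>0\}$, $\Delta z$ is a universally bounded constant. In $\{\xi_*\cdot x<0\}$ we have $z=0$, because (2.2) forces $w$ to vanish eventually on each compact subset. So $z$ has zero trace on the hyperplane. Boundary regularity for the Laplacian gives $a_*$ and $\eta_*$ with $|a_*|+|\eta_*|\le C$ and
$$|z-(\xi_*\cdot x)_+(a_*+\eta_*\cdot x)|\le C|x|^3\quad\text{in }B_{1/2}.$$

Fix $\theta$ with $C\theta\le\frac14$, and set $h'=h+E(a_*+\eta_*\cdot H)$. Then $((h')_+^2-h_+^2)/(2E)$ converges uniformly in $B_{1/2}$ to $(\xi_*\cdot x)_+(a_*+\eta_*\cdot x)$. The conclusion follows. ∎

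For the rest of this section $\overline{B_4}\subset D$, and $H$ solves $LH=0$ in $B_4$ with $H=x$ on $\partial B_4$. Fix $\kappa\in(0,1)$ and $\rho\in(0,\frac12)$, and put
$$r_k=\theta^k\rho,\qquad\alpha_k(x)=\sup_{|\xi|\le2}\,[f-f_{\xi\cdot H}]_{B_{r_k}(x)}.$$
The *good set* $G=G(\kappa,\rho)$ consists of those $x\in B_1$ for which $\sum_{k\ge0}\alpha_k(x)^2\le\kappa^2$ and
$$\|A-I\|_{B_r(x)}+\|f-1\|_{B_r(x)}+\|DH-I\|_{B_r(x)}\le\kappa\quad\text{for all }r\le3 .\tag{4.1}$$
It does not depend on any solution.

If (4.1) holds, then Poincaré's inequality, summed over dyadic scales, and the local maximum principle give
$$\|H-H(x)-(\cdot-x)\|_{B_r(x)}\le C\kappa r,\qquad\sup_{B_r(x)}|H-H(x)|\le Cr\qquad(r\le2).\tag{4.2}$$
Comparing the first estimate at two points shows that $H|_G$ is $(1+C\kappa)$-bi-Lipschitz when $\kappa$ is small.

**4.2 Lemma (The Good Set Is Large).** *Let $\delta=\|A-I\|_{B_4}+\|f-1\|_{B_4}$. Then $|B_1\setminus G|\le C\delta^2/\kappa^2$.*

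**Proof.** Extend $A,f,H$ by $I,1,x$ outside $B_4$. By the energy estimate, $DH-I$ and $A\,DH-I$ have $L^2(\mathbb R^n)$ norm at most $C\delta$. The maximal theorem then bounds the set where (4.1) fails.

Suppose (4.1) holds at $x$. Let $r=r_k$ and $h=\xi\cdot H$ with $|\xi|\le2$. Let $\ell$ be the best affine approximation of $h$ in $L^2(B_{2r}(x))$, and put $u=h-\ell$ and $V=A\nabla h$. By (4.2), $|\nabla\ell|\le C$ and $|u|\le Cr$ in $B_{2r}(x)$. Since $\operatorname{div}V=0$,
$$f_h=V\cdot\nabla\ell+\operatorname{div}(uV).$$
Test $\operatorname{div}V=0$ with $\zeta^2u^3$, where $\zeta$ is a cutoff between $B_r(x)$ and $B_{2r}(x)$. This gives
$$\int\zeta^2u^2|V|^2\le C\int\zeta u^2|V|\,\big(|\nabla\ell|+|u|/r\big)\le C\int\zeta u^2|V| .$$
Hence $\|uV\|_{B_r(x)}\le C\|u\|_{B_{2r}(x)}$, and
$$\alpha_k(x)\le C\Big([f]_{B_r(x)}+[A\,DH]_{B_r(x)}+r^{-1}\inf_{\ell\text{ affine}}\|H-\ell\|_{B_{2r}(x)}\Big).\tag{4.3}$$

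Split a function $q$ as $q'+q''$, where $q'$ contains the frequencies $|\eta|\le1/r$. Poincaré's inequality and integration by parts give
$$[q]_{B_r(x)}\le Cr\|\nabla q'\|_{B_r(x)}+r^{-1}\|\nabla\Delta^{-1}q''\|_{B_r(x)}.$$
By Plancherel's theorem,
$$\int[q]_{B_r(x)}^2\,dx\le C\int\min\big(r|\eta|,(r|\eta|)^{-1}\big)^2|\hat q(\eta)|^2\,d\eta .$$
The sum of the right side over $r=r_k$ is at most $C\int|q|^2$. We apply this to $f-1$ and to $A\,DH-I$.

For $q=H-x$, the last term of (4.3) is at most $Cr\|D^2q'\|_{B_{2r}(x)}+r^{-1}\|q''\|_{B_{2r}(x)}$. The same calculation bounds its contribution by $C\int|Dq|^2$. So the integral of $\sum\alpha_k^2$ over the points of $B_1$ satisfying (4.1) is at most $C\delta^2$. Chebyshev's inequality finishes the proof. ∎

Let $w$ be a solution. We say that $w$ is *flat at $x$* if, for some unit vector $\nu$,
$$|w(x+y)-\tfrac12(y\cdot\nu)_+^2|\le\kappa\rho^2\quad\text{for }|y|\le\rho .$$
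Let $F$ be the set of points of $G$ at which $w$ is flat. Define
$$e_k(x)=\min\Big\{r_k^{-2}\|w-\tfrac12h_+^2\|_{B_{r_k}(x)}+|a|\ :\ h=\xi\cdot(H-H(x))+ar_k,\ \ \tfrac12\le|\xi|\le2\Big\}.$$

**4.3 Lemma (Square Summable Flatness).** *For each $\epsilon_1>0$ the following holds when $\kappa$ is small enough. If $x\in F$ and $\operatorname{dist}(x,FB(w))\le\kappa r_m$, then $\sum_{k=0}^me_k(x)^2\le\epsilon_1^2$.*

**Proof.** We construct functions $h_k=\xi_k\cdot(H-H(x))+a_kr_k$, and write $E_k=r_k^{-2}\|w-\frac12(h_k)_+^2\|_{B_{r_k}(x)}$. Start with $\xi_0=\nu$ and $a_0=0$. Then $E_0\le C\kappa$ by (4.2).

Suppose that $k\le m$ and
$$|\xi_k|\le3,\qquad|a_k|\le2/\theta,\qquad E_k\le C'\kappa,\tag{4.4}$$
where $C'$ is a large universal constant. Then $|a_k|+\big||\xi_k|-1\big|=o(1)$ as $\kappa\to0$, uniformly in all the data. Indeed, after rescaling $B_{r_k}(x)$ to $B_1$, any limit is a classical solution $\frac12(\xi\cdot y+a)_+^2$ with $0$ in its free boundary. This forces $a=0$ and $|\xi|=1$.

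So Lemma 4.1 applies in $B_{r_k}(x)$. It produces $h_{k+1}$ with
$$E_{k+1}\le\tfrac12E_k+C\alpha_k(x),\qquad|\xi_{k+1}-\xi_k|+|\theta a_{k+1}-a_k|\le C(E_k+\alpha_k(x)).$$
These inequalities preserve (4.4). The first gives $\sum_{k\le m}E_k^2\le C\kappa^2$. The second gives
$$|a_k|\le\theta|a_{k+1}|+C(E_k+\alpha_k(x)).$$
Iterating it backward from $k=m$, we obtain $\sum_{k\le m}a_k^2\le C(a_m^2+\kappa^2)=o(1)$. ∎

**4.4 Theorem (Area Bounds in the Good Set).** *There is a universal $\kappa_0>0$ such that the following hold for $\kappa\le\kappa_0$ and $r\le\rho/100$.*

1. *Let $B_{s_i}(x_i)$ be finitely many disjoint balls with $x_i\in F\cap B_r(x)$, $s_i\le r$ and $\operatorname{dist}(x_i,FB(w))\le\kappa s_i$. Then $\sum s_i^{n-1}\le Cr^{n-1}$.*
2. *If $\kappa\le\kappa(\epsilon)$ and $x\in F\cap FB(w)$, then*
$$\mathcal H^{n-1}(F\cap FB(w)\cap B_r(x))\le(1+\epsilon)\omega_{n-1}r^{n-1}.$$

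**Proof.** Let $\epsilon_1$ be small. Take $\kappa$ so small that Lemma 4.3 applies and $H|_G$ is $2$-bi-Lipschitz.

*Step 1: Nearby points have nearby planes.* Let $x',x''\in G$ satisfy $|x'-x''|\le r_k/4$ and $e:=e_k(x')+e_k(x'')\le2\epsilon_1$. Write the corresponding minimizers as $h'=\ell'\circ H$ and $h''=\ell''\circ H$, with $\ell',\ell''$ affine. We claim that
$$\operatorname{dist}\big(H(x''),\{\ell'=0\}\big)\le Cer_k .\tag{4.5}$$

By (4.2), the set $S=\{h'\ge r_k/10\}\cap B_{r_k/2}(x')$ has measure at least $cr_k^n$. On $S$ we have $|h'|+|h''|\le Cr_k$, and therefore $|(h')_+^2-(h'')_+^2|\ge cr_k|h'-h''|$. Hence $\ell=\ell'-\ell''$ satisfies $\|\ell\circ H\|_S\le Cer_k$.

The $L^2$ norm of an affine function on a fixed proportion of a ball controls its coefficients. Using (4.2) again, we get
$$\|\ell\circ H\|_S\ge c\big(|\ell(H(x'))|+r_k|\nabla\ell|\big)-C\kappa r_k|\nabla\ell| .$$
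So $|\ell(H(x''))|\le Cer_k$. Since $|\ell''(H(x''))|\le er_k$ and $|\nabla\ell'|\ge\frac12$, we obtain (4.5).

*Step 2: The $\beta$ numbers.* For part 1 let $Y=\{H(x_i)\}$ and $\mu=\sum(s_i/4)^{n-1}\delta_{H(x_i)}$. For part 2 let $Y=H(F\cap FB(w)\cap B_r(x))$ and $\mu=\mathcal H^{n-1}\llcorner Y$. We may assume that $Y$ has at least two points. Let $\Theta$ be the supremum of $s^{1-n}\mu(B_s(y))$ over all balls containing at least two points of $Y$.

Call $y=H(x')\in Y$ *$k$-active* if $B_{r_k/8}(y)$ contains another point of $Y$. Then $\operatorname{dist}(x',FB(w))\le\kappa r_k$; in part 1 this follows from disjointness. Put $\bar e_k(y)=e_k(x')$ if $y$ is $k$-active, and $\bar e_k(y)=0$ otherwise. Lemma 4.3 gives $\sum_k\bar e_k^2\le\epsilon_1^2$.

Let $y\in Y$ and $r_{k+1}/8<s\le r_k/8$. If $y$ is not $k$-active, then $\beta(y,s)=0$. Otherwise all points of $Y\cap B_{r_k/8}(y)$ are $k$-active, and (4.5) gives
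$$\beta(y,s)^2\le Cr_k^{1-n}\int_{B_{r_k/8}(y)}\big(\bar e_k(y)^2+\bar e_k(y')^2\big)\,d\mu(y').$$
For $\sigma\le\rho/8$, Fubini's theorem yields
$$\int_{B_\sigma(y_0)}\int_0^\sigma\beta^2\,\frac{ds}s\,d\mu\le C\Theta\int_{B_{C\sigma}(y_0)}\sum_{k:\ r_{k+1}<8\sigma}\bar e_k^2\,d\mu\le C\epsilon_1^2\Theta^2\sigma^{n-1}.\tag{4.6}$$
For the last inequality, note that the middle term vanishes unless a concentric ball of comparable radius contains two points of $Y$.

*Step 3: Conclusion.* In part 1, $\Theta$ is finite. Since $Y$ lies in a ball of radius $\rho/16$, only radii $s\le\rho/16$ matter in its definition. If such a ball $B_s(y)$ contains two points of $Y$, then the balls $B_{s_i/4}(H(x_i))$ centered in it are disjoint and lie in $B_{2s}(y)$. Apply Theorem 2.2(1) and (4.6) to $\mu\llcorner B_s(y)$, and take the supremum. We obtain
$$\Theta\le C\max(1,\epsilon_1\Theta).$$
For a small universal $\epsilon_1$ this gives $\Theta\le C$, which proves part 1.

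Part 1, applied to maximal families of disjoint balls of equal radius, shows that $\Theta\le C$ in part 2 as well. Now take $\epsilon_1$ small depending on $\epsilon$, and apply Theorem 2.2(2) in $B_{(1+C\kappa)r}(H(x))$. Since $H|_G$ is $(1+C\kappa)$-bi-Lipschitz, part 2 follows. ∎

## 5. Weak Regularity of the Arrival Time

**5.1 Lemma (Integral Bound for the Slope).** *For each $\eta>0$ there is $\delta>0$ with the following property. If $\overline{B_4}\subset D$ and $\|A-I\|_{B_4}+\|f-1\|_{B_4}\le\delta$, then there is $G'\subset B_1$ with*
$$|B_1\setminus G'|\le\eta\qquad\text{and}\qquad\int_{G'}\operatorname{Lip}T\le C\operatorname{osc}_{B_2}T .$$

**Proof.** Let $\kappa=\kappa_0$, and let $\sigma$ be small depending on $\eta$. We can choose $r\le1$, then $\rho\le\sqrt\sigma\,r$, and then $\delta$, so that every solution $w$ has two properties. First, $FB(w)\cap B_2$ is covered by $C\rho^{1-n}$ balls of radius $2\rho$. Second, each $z\in FB(w)\cap B_2$ satisfies one of
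$$|w(z+y)-p_z(y)|<\sigma r^2\quad\text{for }|y|\le r,\tag{5.1}$$
$$|w(z+y)-\tfrac12(y\cdot\nu)_+^2|<\tfrac12\kappa\rho^2\quad\text{for }|y|\le2\rho,\tag{5.2}$$
for some $p_z$ or $\nu$ as in Theorem 2.1.

To see this, consider classical solutions first, and choose $r$ so that (5.1) holds at singular points. The pairs $(w,z)$ with $z\in FB(w)\cap\overline{B_2}$ for which (5.1) fails form a compact set of regular points. So one $\rho$ gives (5.2) for all of them. By compactness, both properties persist for small $\delta$.

Let $Z$ be the set of $z\in B_2$ at which $w_{T(z)}$ satisfies (5.1). Suppose $z,z'\in Z$ and $|z-z'|\le r/4$. The function $q=p_z(\cdot-z)-p_{z'}(\cdot-z')$ is harmonic, and $q(z)\le0$. The two solutions are ordered, so either $q\le2\sigma r^2$ or $q\ge-2\sigma r^2$ throughout $B_{3r/4}(z)$. In both cases, using Harnack's inequality in the second,
$$p_z(z'-z)=q(z')\le C\sigma r^2 .$$
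Since $D^2p_z$ has an eigenvalue at least $1/n$, the set $Z\cap B_{r/4}(z)$ lies in a slab of width $C\sqrt\sigma\,r$. Thus the $\rho$-neighborhood of $Z$ has measure at most $C\sqrt\sigma$. Let $G'$ be $G(\kappa,\rho)$ with this neighborhood removed. By Lemma 4.2, $|B_1\setminus G'|\le\eta$ when $\sigma$ and $\delta$ are small.

Let $B_{s_i}(x_i)$ be disjoint balls with $x_i\in G'$ and $s_i\le\kappa\rho/100$. If $\Gamma_t$ meets $B_{\kappa s_i}(x_i)$, then (5.2) holds at a point of the intersection, so $w_t$ is flat at $x_i$. For fixed $t$ these centers are covered by $C\rho^{1-n}$ balls of radius $\rho/100$. By Theorem 4.4(1), the sum of the corresponding $s_i^{n-1}$ is at most $C$. Integration in $t$ gives
$$\sum_is_i^{n-1}\operatorname{osc}_{B_{\kappa s_i}(x_i)}T\le C\operatorname{osc}_{B_2}T .\tag{5.3}$$

Let $g=\min(\operatorname{Lip}T,N)$. At each Lebesgue point $x$ of $g$ there are arbitrarily small $s$ with
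$$\frac1{|B_s|}\int_{B_s(x)}g\le\frac{\operatorname{osc}_{B_{\kappa s}(x)}T}{\kappa s}+\frac1N .$$
Vitali's covering theorem and (5.3) give $\int_{G'}g\le C\operatorname{osc}_{B_2}T+C/N$. Now let $N\to\infty$. ∎

**Proof of Theorem 1.2.** Part 1 follows from Lemma 2.3.

Normalize at a Lebesgue point of $A$ and $f$, and apply Lemma 5.1 on small balls. This shows that $\{\operatorname{Lip}T=\infty\}$ has density zero at that point. Hence this set is null, and $T$ is differentiable almost everywhere by Stepanov's theorem [F, 3.1.9]. Since $T$ is constant on no ball, Lemma 3.1 shows that $\{\operatorname{Lip}T=0\}$ has no density point. This proves part 2.

Part 3 is Lemma 2.4 applied to normalized rescalings at $x$. That lemma also gives
$$\lim_{s\downarrow0}\frac{v_{T(x)+s}(x)}s=\frac{f(x)}{A(x)\nabla T(x)\cdot\nabla T(x)}\qquad(x\in\mathcal R).\tag{5.4}$$

The set $\Gamma_t$ has a tangent plane at each point of $\Gamma_t\cap\mathcal R$, so the latter set is countably rectifiable. Also, $\mathcal R$ is a countable union of sets on which $T$ is Lipschitz [F, 3.1.8]. For $\varphi\in C_c^\infty(D)$, the coarea formula on these sets gives
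$$-\int A\nabla w_t\cdot\nabla\varphi=\int_{\{T<t\}}f\varphi=\int_{-\infty}^t\int_{\Gamma_s\cap\mathcal R}\frac{f\varphi}{|\nabla T|}\,d\mathcal H^{n-1}\,ds .$$
Differentiating in $t$, for a countable dense set of $\varphi$, proves (1.4). ∎

## 6. Finer Regularity of the Arrival Time

To reach every exponent $p$, we combine an asymptotically sharp bound for $|\nabla T|$ with one for $|\nabla T|^{-2}$.

**6.1 Lemma (Convergence of Slopes).** *Under the hypotheses of Lemma 2.4, $|\nabla T_j|\to1$ in measure on $B_1$.*

**Proof.** Let $S=\{|x_n|<1\}$ and $y=2e_n$, and put
$$P(x)=\frac{2(2-x_n)}{n\omega_n|x-y|^n}.$$
On each plane $\{x_n=-t\}$ in $S$, this is the Poisson kernel of $\{x_n>-t\}$ with pole $y$. Thus $\int_SP=2$. Fix $\zeta\in C_c(S)$ with $0\le\zeta<P$ in $S$, and fix a small $\epsilon>0$.

*Step 1.* There are sets $G_j$ with $|\operatorname{supp}\zeta\setminus G_j|\to0$, on which $|A_j-I|+|f_j-1|\le\epsilon$ almost everywhere, such that
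$$\limsup_j\int_{G_j}\zeta|\nabla T_j|\le(1+\epsilon)\int\zeta .\tag{6.1}$$

For this step, dilate so that $\operatorname{supp}\zeta\subset B_1$. Let $G_j=G(\kappa,\frac14)$ be the good set for $(A_j,f_j)$, with $\kappa\le\epsilon$ as in Theorem 4.4(2). By Lemma 4.2, $|B_1\setminus G_j|\to0$. By Lemma 2.4, for large $j$ each $w^j_t$ is flat at every point of $\Gamma^j_t\cap B_1$.

Theorem 4.4 now shows that the measures $\mathcal H^{n-1}\llcorner(\Gamma^j_t\cap G_j)$ are uniformly bounded. For fixed $t$, any weak limit is supported in $\{x_n=-t\}$. It gives mass at most $(1+\epsilon)\omega_{n-1}r^{n-1}$ to small balls of radius $r$ centered on its support. Hence it is at most $(1+\epsilon)\mathcal H^{n-1}\llcorner\{x_n=-t\}$. The coarea formula and the reverse Fatou lemma give (6.1).

*Step 2.* Choose $R$ so large that, for all $|t|\le1$, the Poisson kernel of $\{x_n>-t\}\cap B_R$ with pole $y$ exceeds $\zeta$ on $\operatorname{supp}\zeta\cap\{x_n=-t\}$. Let $g^j_t$ be the Green function for $L_j$ in $\Omega^j_t\cap B_R$ with pole $y$, extended by zero. We claim that for large $j$ and all $|t|\le1$,
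$$L_jg^j_t\ge\zeta\,L_jv^j_t\quad\text{as measures in }B_R\setminus\{y\}.\tag{6.2}$$

By compactness, it suffices to take $t_j\to t$ and $z\in\operatorname{supp}\zeta\cap\{x_n=-t\}$, and to prove (6.2) at time $t_j$ in a fixed neighborhood of $z$. We omit the time index.

Compare $g^j$ with the Green functions of $\{x_n>-t\pm\sigma\}\cap B_R$, and let $j\to\infty$ and then $\sigma\to0$. This shows that $g^j$ converges uniformly near $z$ to the Green function $g$ for $\Delta$ in $\{x_n>-t\}\cap B_R$. Choose $\gamma$ with $\zeta(z)<\gamma<\partial_ng(z)$. In a small ball $B$ about $z$,
$$\zeta<\gamma\qquad\text{and}\qquad g-\gamma(x_n+t)_+\ge\tfrac12(x_n+t)_+^2 .$$
By Lemma 2.4, the function $h_j=g^j-\gamma v^j$ satisfies $h_j\ge w^j-\epsilon_j$ in $B$, where $0<\epsilon_j\to0$.

Let $\tilde w_j$ solve (1.1) for $(A_j,f_j)$ in $B$, with boundary value $\epsilon_j$. By (2.2), it vanishes in $\frac12B$ for large $j$. In $\Omega^j\cap B$, the function $h_j+\tilde w_j-w^j$ is a supersolution with nonnegative boundary values in the Sobolev sense. Hence $h_j\ge0$ in $\frac12B$. Since $h_j$ is $L_j$-harmonic in $\Omega^j\cap B$ and vanishes on $\Gamma^j$, it is a subsolution in $\frac12B$. This proves (6.2).

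*Step 3.* We drop the index $j$. The function $v_{t+s}-v_t$ is nonnegative and $L$-harmonic in $\Omega_t$. On $\Gamma_t$ it has the continuous boundary values $v_{t+s}$. The restriction of $Lg_t$ to $\Gamma_t\cap B_R$ is the elliptic measure of $\Omega_t\cap B_R$ there. So (6.2) gives
$$v_{t+s}(y)-v_t(y)\ge\int\zeta\,v_{t+s}\,d(Lv_t).$$
Divide by $s$, and use (1.4), (5.4) and Fatou's lemma. For almost every $t\in(-1,1)$ we get
$$\frac d{dt}v_t(y)\ge\int_{\Gamma_t\cap\mathcal R}\frac{\zeta f^2}{(A\nabla T\cdot\nabla T)\,|\nabla T|}\,d\mathcal H^{n-1}.$$
Since $v_t(y)$ is nondecreasing, integration yields
$$\int\frac{\zeta f_j^2}{A_j\nabla T_j\cdot\nabla T_j}\le v^j_1(y)-v^j_{-1}(y)\longrightarrow2 .\tag{6.3}$$

The function $\Psi(s)=2s+s^{-2}-3$ is strictly convex on $(0,\infty)$, with minimum $\Psi(1)=0$. By (6.1) and (6.3),
$$\limsup_j\int_{G_j}\zeta\,\Psi(|\nabla T_j|)\le2-\int\zeta+C\epsilon .$$
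We can make the right side arbitrarily small while keeping $\zeta\ge P/2$ on any given compact subset of $S$. The lemma follows. ∎

**6.2 Lemma (Large Slopes Are Rare).** *There is a universal $C_0$ such that for each $\eta>0$ there is $\delta>0$ with the following property. If $\overline{B_8}\subset D$ and $\|A-I\|_{B_8}+\|f-1\|_{B_8}\le\delta$, then*
$$\big|\{|\nabla T|>C_0\operatorname{osc}_{B_8}T\}\cap B_1\big|\le\eta .$$

**Proof.** Consider a sequence of families with $\delta_j\to0$, $\inf_{B_8}T_j=0$ and $\sup_{B_8}T_j=1$. By Lemma 2.3, we may assume that $T_j\to T$ locally uniformly in $B_8$.

We first show that $T$ is universally Lipschitz in $B_1$. Let $x,x+h\in B_1$ and $T(x+h)<t<t+s<T(x)$. Along a subsequence, $w^j_t$ and $w^j_{t+s}$ converge in $B_4$ to universally bounded classical solutions $u$ and $u'$. We have $u'(x)=0$. Since $w^j_0=0$ in $B_8$ and $0<t<1$, convexity gives $u'\ge(1+s)u$. By (2.2), $x+h\in\overline{\{u>0\}}$, so after an arbitrarily small change of $h$ we have $u(x+h)>0$.

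Put $\epsilon=s/3$ and
$$Q(y)=(1+\epsilon)u(y+h)-u'(y)-\frac\epsilon{2n}|y-x|^2 .$$
Then $Q(x)>0$, and $Q$ is subharmonic where it is positive. So $Q(y)>0$ for some $y\in\partial B_1(x)$. The $C^{1,1}$ estimate makes $\sqrt u$ universally Lipschitz in $B_3$, and therefore
$$u(y+h)\le(1+\epsilon)u(y)+C|h|^2/\epsilon .$$
As $(1+\epsilon)^2\le1+s$, we obtain $0<C|h|^2/\epsilon-\epsilon/(2n)$. Thus $s\le C|h|$, which is the Lipschitz bound. Let $C_0$ exceed this Lipschitz constant.

Suppose the lemma fails along our sequence. A subsequence of the characteristic functions of $\{|\nabla T_j|>C_0\}\cap B_1$ then has a nonzero weak-$*$ limit $\vartheta$. Choose a Lebesgue point $x\in B_1$ of $\vartheta$ at which $\vartheta(x)>0$ and $T$ is differentiable. Rescale the $j$th family so that its arrival time is
$$\tilde T_j(y)=\frac{T_j(x+r_jy)-T_j(x)}{r_j}.$$
If $r_j\to0$ slowly enough, then the rescaled ingredients tend to $(I,1)$ in $L^1_{loc}$, and $\tilde T_j\to\nabla T(x)\cdot y$ locally uniformly. Also, the proportion of $B_1$ on which $|\nabla\tilde T_j|>C_0$ tends to $\vartheta(x)$. This contradicts Lemma 6.1 if $\nabla T(x)\ne0$, and Lemma 5.1 if $\nabla T(x)=0$. ∎

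**Proof of Theorem 1.3.** Fix $1<p<\infty$, a point of $D$, and a small $\eta>0$. On every small ball near that point we normalize the averages of $A$ and $f$, and apply Lemma 6.2. After rescaling, we may assume that $\operatorname{osc}_{B_3}T\le1$ and that, for a universal $C_1\ge1$,
$$\big|\{|\nabla T|>C_1r^{-1}\operatorname{osc}_{B_{C_1r}(x)}T\}\cap B_r(x)\big|\le\eta r^n\qquad(x\in B_2,\ r\le1).\tag{6.4}$$
Define
$$T^\#(x)=\sup_{r\le1}r^{-1}\operatorname{osc}_{B_r(x)}T,\qquad m(\tau)=\big|\{|\nabla T|>\tau\}\cap B_{1+1/\tau}\big| .$$

Let $\tau$ be large. For each $x\in B_{1+1/\tau}$ with $T^\#(x)>\tau$, choose $r_x\le1$ with $\operatorname{osc}_{B_{r_x}(x)}T>\tau r_x$, and larger than half the supremum of such radii. Then $r_x\le1/\tau$ and
$$\operatorname{osc}_{B_{10C_1r_x}(x)}T\le10C_1r_x\tau .$$
Select disjoint balls $B_{2r_i}(x_i)$ such that the balls $B_{10r_i}(x_i)$ cover all these points. Lemma 3.1 gives $\sum r_i^n\le Cm(c\tau)$, where we take $c\le\frac13$. Now apply (6.4) to each $B_{10r_i}(x_i)$. Since $|\nabla T|\le T^\#$, we obtain
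$$m(C_1^2\tau)\le C\eta\,m(c\tau),\qquad\big|\{T^\#>\tau\}\cap B_1\big|\le Cm(c\tau).$$

If $\eta$ is small depending on $p$, iteration gives $m(\tau)=O(\tau^{-p-1})$. Hence $T^\#\in L^p(B_1)$. Since $|T(x+h)-T(x)|\le|h|T^\#(x)$ for $|h|\le1$, it follows that $T\in W^{1,p}(B_1)$.

For a continuous Sobolev function, the coarea formula
$$\int\mathcal H^{n-1}(E\cap\{T=t\})\,dt=\int_E|\nabla T|$$
holds for every measurable set $E$ [MSZ]. Taking $E$ compact gives locally finite area for almost every $t$. Taking $E=D\setminus\mathcal R$ gives $\mathcal H^{n-1}(\Gamma_t\setminus\mathcal R)=0$ for almost every $t$. Rectifiability now follows from Theorem 1.2. ∎

**Proof of Corollary 1.4.** In $D_t$ we have $Lv_t=-\delta_{x_0}$, and $v_t$ vanishes on $\partial D_t$ in the Sobolev sense. So $v_t$ is the Green function of $D_t$, and the restriction of $Lv_t$ to $\partial D_t$ is the elliptic measure. Now apply Theorems 1.2 and 1.3. ∎

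## 7. Counterexamples

**Proof of Theorem 1.5(1).** In the unit disc let $b(z)=\epsilon\sum_{k\ge1}k^{-1/2}z^{2^k}$. The quantity $(1-|z|^2)|b'(z)|$ is at most $C\epsilon$ and tends to $0$ as $|z|\to1$. For small $\epsilon$, Becker's criterion shows that a primitive $\varphi$ of $e^b$ maps the disc conformally onto a Jordan domain $\Omega$; see [P].

Define $R$ on $\Omega$ by $R(\varphi(z))=\frac12(1-|z|^2)|\varphi'(z)|$. Direct calculation gives
$$R\Delta R=|\nabla R|^2-1,\qquad|\nabla R|(\varphi(z))=\big|\bar z-\tfrac12(1-|z|^2)b'(z)\big|\to1\quad\text{as }|z|\to1 .$$
Put $w=\frac12R^2$ and $f=2|\nabla R|^2-1$ in $\Omega$, and put $w=0$ and $f=1$ elsewhere. Then $f$ is continuous, and it is close to $1$ near $\partial\Omega$. Using the cutoffs $\min(R/\sigma,1)$ with $\sigma\to0$, we find that $\Delta w=f\chi_\Omega$ weakly. So $w$ is a solution in a small disc about any point of $\partial\Omega$.

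The coefficients of the lacunary series $b$ are not square summable, so $b$ has a finite radial limit almost nowhere [Z, Chapter V]. A rectifiable subarc of $\partial\Omega$ would give $\varphi'$ finite nonzero radial limits almost everywhere on an arc, by the theorem of F. and M. Riesz; see [P]. Hence every subarc has infinite length. ∎

**7.1 Remark (The Endpoint $p=\infty$).** In any expanding family, the set $\{|T-t|<s\}$ has locally measure $O(s)$. This follows from Caccioppoli's inequality for $w_{t+s}-w_{t-s}$. If $T$ were locally Lipschitz, every $\Gamma_t$ would therefore have locally finite area. So the example shows that Theorem 1.3 fails for $p=\infty$.

For the second example we prescribe the flow and read off the density, as Ross and Witt Nyström do for smooth flows [RW].

**Proof of Theorem 1.5(2).** Call $T\in C^\infty(\mathbb R^2)$ *admissible* if its only critical point is $0$ and it equals $\pi|x|^2$ outside a compact subset of the annulus $\{1<|x|<4\}$. Let $v_t$ be the Green function of $\{T<t\}$ with pole $0$, and put
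$$f_T(x)=|\nabla v_{T(x)}(x)|\,|\nabla T(x)| .$$
This function is smooth and positive, and it equals $1$ off the annulus. By the coarea formula, $w_t=\int_0^tv_s\,ds$ satisfies $\Delta w_t=f_T\chi_{\{T<t\}}-t\delta_0$. In particular $\int_{\{T<t\}}f_T=t$.

*Step 1: One corrugation.* For $0\le a\le\frac12$, the map $z\mapsto z-iae^{iz}$ takes the upper half-plane conformally onto the region above the curve
$$(X,Y)=(\sigma+a\sin\sigma,\,-a\cos\sigma).$$
This curve is a smooth periodic graph $Y=\eta_a(X)$. Let $V_a$ be the imaginary part of the inverse map. It is the only harmonic function above the graph which vanishes on the graph and differs from $Y$ by a bounded amount. On the graph,
$$|\nabla V_a|=\frac1{|1+ae^{i\sigma}|},\qquad\sqrt{1+(\eta_a')^2}=\frac{|1+ae^{i\sigma}|}{1+a\cos\sigma}.$$

Let $T$ be admissible. Let $\psi:\mathbb R^2\setminus\{0\}\to\mathbb R/2\pi\mathbb Z$ be constant along the gradient lines of $T$ and equal to the polar angle near $0$. Given a smooth $a(x)\in[0,\frac12]$ with compact support in the annulus, and a large integer $N$, define
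$$T^N=T+\frac{|\nabla T|}{N|\nabla\psi|}\,\eta_{a(x)}(N\psi).$$
Since $\nabla\psi\perp\nabla T$, we have $|\nabla T^N|=|\nabla T|\sqrt{1+\eta_a'(N\psi)^2}+O(1/N)$. So $T^N$ is admissible.

By comparison with $v_{t\pm C/N}$, its Green functions satisfy $v^N_t=v_t+O(1/N)$. Blow up at scale $1/N$ about a point of $\{T^N=t\}$, using the asymptotically orthonormal coordinates
$$X=N\psi,\qquad Y=N|\nabla\psi|(t-T)/|\nabla T| .$$
Boundary Schauder estimates and the uniqueness of $V_a$ show that $N|\nabla\psi|v^N_t/|\nabla v_t|$ converges to $V_a$ in $C^1$ up to the boundary. Here $|\nabla v_t|$ is evaluated at the nearest point of $\{T=t\}$. Consequently, uniformly as $N\to\infty$,
$$f_{T^N}=\frac{f_T}{1+a\cos\sigma}+o(1),\qquad\text{where }\sigma+a\sin\sigma=N\psi .\tag{7.1}$$

For a continuous function $\Phi$, define
$$I_t(T)=\int_{\{T=t\}}\Phi(-\log f_T)\,d\mathcal H^1,\qquad M_a\Phi(s)=\frac1{2\pi}\int_0^{2\pi}\Phi\big(s+\log(1+a\cos\sigma)\big)\,|1+ae^{i\sigma}|\,d\sigma .$$
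Averaging over the periods gives, uniformly for $t\in[5\pi,8\pi]$,
$$I_t(T^N)\to\int_{\{T=t\}}(M_{a(x)}\Phi)(-\log f_T)\,d\mathcal H^1 .\tag{7.2}$$

*Step 2: A weighted length which grows.* Let $\Phi_0(s)=e^{-s/2}(\cos\frac s2+\frac12)$. Taylor expansion gives, locally uniformly in $s$,
$$M_a\Phi_0=\Phi_0+\frac{a^2}4(\Phi_0''+\Phi_0'+\Phi_0)+O(a^3)=\Big(1+\frac{a^2}8\Big)\Phi_0+\frac{a^2}{32}e^{-s/2}+O(a^3).$$
Let $\Phi=\Phi_0$ for $|s|\le4\pi/3$, and $\Phi=0$ otherwise. This function is continuous and nonnegative, and $\Phi\ge\Phi_0$ for $|s|\le8\pi/3$. Hence there is a small $a_0>0$ with
$$M_{a_0}\Phi\ge(1+a_0^2/8)\,\Phi\quad\text{on }\mathbb R .$$

*Step 3: Iteration.* Start from $T_0=\pi|x|^2$, and write $f_j=f_{T_j}$. Given $T_j$, choose $a(x)\in[0,a_0]$ with compact support in $\{1<|x|<4,\ |\log f_j|<5\}$, and equal to $a_0$ on $\{2\le|x|\le3,\ |\log f_j|\le4\pi/3\}$. Let $T_{j+1}=(T_j)^{N_j}$ with $N_j$ large.

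We can arrange that $\sum\|T_{j+1}-T_j\|_\infty<\pi$. Then the level sets for $t\in[5\pi,8\pi]$ stay in $\{2\le|x|\le3\}$. By (7.1) and (7.2), we can also arrange that for these $t$,
$$\sup|\log f_{j+1}|\le\max\big(6,\sup|\log f_j|\big)+2^{-j-1},\qquad I_t(T_{j+1})\ge(1+a_0^2/16)\,I_t(T_j).$$
Thus $e^{-7}\le f_j\le e^7$, and $\mathcal H^1(\{T_j=t\})\to\infty$.

Let $T=\lim T_j$, and let $f$ be a subsequential weak-$*$ limit of the $f_j$. The identity $\int_{\{T_j<t\}}f_j=t$ shows that the level sets of $T$ are null, and that
$$\big|\{T<t\}\,\triangle\,\{T_j<t\}\big|\le C\|T-T_j\|_\infty .$$
Along the subsequence, the functions $w^j_t$ therefore converge to some $w_t\ge0$ which vanishes on $\{T>t\}$ and satisfies $\Delta w_t=f\chi_{\{T<t\}}-t\delta_0$. Since $\Delta w_t=0$ almost everywhere on $\{w_t=0\}$, the set $\{T<t\}$ agrees up to a null set with the mean value set $D_t$ for $f$.

Finally, take a smooth compactly supported vector field $X_j$ with $|X_j|\le1$ and $X_j=\nabla T_j/|\nabla T_j|$ on $\{2\le|x|\le3\}$. For $t\in[5\pi,8\pi]$,
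$$\operatorname{Per}(D_t)\ge\int_{D_t}\operatorname{div}X_j\ge\mathcal H^1(\{T_j=t\})-C\|\operatorname{div}X_j\|_\infty\|T-T_j\|_\infty .$$
The field $X_j$ is known before $N_j,N_{j+1},\dots$ are chosen, so we can keep the last term below $1$. Hence $\operatorname{Per}(D_t)=\infty$ for every $t\in[5\pi,8\pi]$. ∎

## References

[AK] G. Aleksanyan and T. Kuusi, Quantitative homogenization for the obstacle problem and its free boundary, arXiv:2112.10879.

[AF] G. Andreucci and M. Focardi, The classical obstacle problem with Hölder continuous coefficients, arXiv:2204.07535.

[AB1] A. Aryal and I. Blank, Geometry of mean value sets for general divergence form uniformly elliptic operators, arXiv:1704.07929.

[AB2] N. Armstrong and I. Blank, Strong and weak mean value sets for elliptic operators: uniqueness and counterexamples, arXiv:2611.15988.

[AL] M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, *Comm. Pure Appl. Math.* 40 (1987).

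[B] I. Blank, Sharp results for the regularity and stability of the free boundary in the obstacle problem, *Indiana Univ. Math. J.* 50 (2001).

[BH1] I. Blank and Z. Hao, The mean value theorem and basic properties of the obstacle problem for divergence form elliptic operators, *Comm. Anal. Geom.* 23 (2015); arXiv:1302.2952.

[BH2] I. Blank and Z. Hao, Reifenberg flatness of free boundaries in obstacle problems with VMO ingredients, *Calc. Var. PDE* 53 (2015); arXiv:1309.3077.

[C] L. A. Caffarelli, The obstacle problem revisited, *J. Fourier Anal. Appl.* 4 (1998).

[CFK] L. A. Caffarelli, E. B. Fabes and C. E. Kenig, Completely singular elliptic-harmonic measures, *Indiana Univ. Math. J.* 30 (1981).

[CP] L. A. Caffarelli and I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, *Comm. Pure Appl. Math.* 51 (1998).

[F] H. Federer, *Geometric Measure Theory*, Springer, 1969.

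[FRS] A. Figalli, X. Ros-Oton and J. Serra, Generic regularity of free boundaries for the obstacle problem, *Publ. Math. IHÉS* 132 (2020).

[FGS] M. Focardi, M. S. Gelli and E. Spadaro, Monotonicity formulas for obstacle problems with Lipschitz coefficients, arXiv:1306.2127.

[HN] H. Hedenmalm and P. J. Nieminen, The Gaussian free field and Hadamard's variational formula, arXiv:1201.0377.

[K] S. Kim, Generic regularity for the classical obstacle problem in dimension five, arXiv:2611.39276.

[LSW] W. Littman, G. Stampacchia and H. F. Weinberger, Regular points for elliptic equations with discontinuous coefficients, *Ann. Scuola Norm. Sup. Pisa* 17 (1963).

[MSZ] J. Malý, D. Swanson and W. P. Ziemer, The co-area formula for Sobolev mappings, *Trans. Amer. Math. Soc.* 355 (2003).

[Mi] M. Miśkiewicz, Discrete Reifenberg-type theorem, *Ann. Acad. Sci. Fenn. Math.* 43 (2018); arXiv:1612.02461.

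[Mo] R. Monneau, On the number of singularities for the obstacle problem in two dimensions, *J. Geom. Anal.* 13 (2003).

[NV] A. Naber and D. Valtorta, Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps, *Ann. of Math.* 185 (2017); arXiv:1504.02043.

[P] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[RW] J. Ross and D. Witt Nyström, The Dirichlet problem for the complex homogeneous Monge–Ampère equation, arXiv:1712.00405.

[Z] A. Zygmund, *Trigonometric Series*, Vol. I, Cambridge University Press, 1959.
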